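\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\np}{\mathrm n_+}
\newcommand{\nm}{\mathrm n_-}
\newcommand{\nb}{\overline{\mathrm n}}
\newcommand{\fm}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Maslov index without canonical forms]{The Maslov index in locally
symmetric semi-Riemannian manifolds without canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
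We give a short proof of the theorem of Javaloyes and Piccione on the
conjugate points and the Maslov index of geodesics in locally symmetric
semi-Riemannian manifolds, degenerate points and conjugate endpoints
included. The canonical form of the curvature operator, and the matrix
calculations based on it, are replaced by the factorization of a scalar
function at a simple zero. The method also gives formulas for the Maslov
and Conley--Zehnder indices that require no knowledge of the eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conjugate points along a Riemannian geodesic are counted by adding their
multiplicities. For an indefinite metric the count has to carry signs. The
appropriate invariant, introduced in this setting by Helfer \cite{Hel}, is
the \emph{Maslov index} of a curve of Lagrangian subspaces built from the
Jacobi fields. A nondegenerate conjugate point contributes the signature of
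the metric on a certain subspace of the tangent space. At a degenerate one
this rule may fail (see \cite{MPT}), and for real-analytic metrics it is
replaced by the higher order theory of partial signatures \cite{GPP}.
Locally symmetric manifolds are a natural place to look for explicit
answers. There the Jacobi equation along a geodesic $\gamma$ reads, in a
parallel frame, $v''=Av$. The operator $A=R(\gamma'(0),\cdot)\gamma'(0)$ is
constant and symmetric for the metric $g$, but it need not be
diagonalizable.

This case was settled by Javaloyes and Piccione
\cite[Corollaries~3.5, 4.8 and~4.9]{JP}. The conjugate instants are the
numbers $k\pi/\sqrt{|\lambda|}$, where $k\ge1$ is an integer and $\lambda$
is a negative eigenvalue of $A$. At an interior conjugate instant, each
eigenvalue involved contributes the signature of $g$ on its generalized
eigenspace; at the final instant it contributes an integer called a
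\emph{Jordan signature}. Degeneracy occurs exactly when one of these
eigenvalues is not semisimple. The proof in \cite{JP} constructs the
simultaneous canonical form of the pair $(g,A)$ (see \cite{GLR}), writes
the flow on each Jordan block in terms of triangular matrices, and
determines the inertia of the resulting forms. The final instant needs a
separate calculation, whose outcome depends on the parity and the sign of
the block.

Here we prove the same results, in the same generality, with no canonical
form and no matrix calculation. Two observations suffice. First, the inertia
of a form $g(P\cdot,\cdot)$ does not change when $P$ is multiplied by a
commuting $g$-symmetric operator with positive spectrum
(Lemma~\ref{lem:positive}). Second, on a generalized eigenspace the
Lagrangian curve is represented near a conjugate instant by a scalar
function of $t^2A$, and this function has a \emph{simple} zero at
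$-k^2\pi^2$. Dividing by the zero leaves a factor with positive spectrum.
The curve may therefore be replaced by the pencil
\begin{equation}\label{eq:pencil}
-g\big((t^2A+k^2\pi^2)\,\cdot\,,\,\cdot\,\big),
\end{equation}
whose inertia before, at and after the conjugate instant is evident
(Proposition~\ref{prop:key}). Interior and final instants are thus treated
together, and the size of the Jordan blocks never enters.

We keep from \cite{JP} the reduction to generalized eigenspaces and the
choice of a chart in the Lagrangian Grassmannian. Lemma~\ref{lem:positive}
is a standard continuity argument, and the relation between the inertia of
a linear pencil and signatures on generalized eigenspaces is well known (see
\cite{GLR}, and the treatment of affine paths in \cite{GPP}). Up to a
negative constant, \eqref{eq:pencil} is the index form on the $k$-th
Fourier mode, as in the classical computation of the Morse index of
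symmetric spaces. This suggests another route, through the semi-Riemannian
Morse index theorems of \cite{GPP,MPP1}; the generalized Morse index of
locally symmetric spaces is studied in \cite{MPP2}. That route needs the
spectral flow of Fredholm forms, while our argument uses no index theorem.
Apart from elementary linear algebra and analysis, it relies only on the
definition of the Maslov index.

Section~\ref{sec:alg} contains the linear algebra and an intrinsic
description of the Jordan signature. The conjugate instants are located in
Section~\ref{sec:conj} by means of sine series. The main result
(Theorem~\ref{thm:main}) and the criterion for degeneracy
(Corollary~\ref{cor:deg}) are proved in Section~\ref{sec:maslov}.
Section~\ref{sec:final}, on which these proofs do not depend, gives closed
formulas for the Maslov and Conley--Zehnder indices.

\section{Algebraic preliminaries}\label{sec:alg}

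We fix a nondegenerate symmetric bilinear form $g$ on $\R^n$, regarded also
as an isomorphism $\R^n\to{\R^n}^*$. An endomorphism $P$ is
\emph{$g$-symmetric} if the bilinear form
\[\fm P=g(P\,\cdot\,,\,\cdot\,)\]
is symmetric. In that case $\Ker P$ is both the kernel of $\fm P$ and the
$g$-orthogonal space of $\Img P$. We also fix a $g$-symmetric endomorphism
$A$.

\subsection{Inertia of $g$-symmetric endomorphisms}

For a symmetric bilinear form $B$, let $\nm(B)$ and $\np(B)$ be the numbers
of negative and positive squares. The \emph{signature} is
$\sigma(B)=\np(B)-\nm(B)$, and the \emph{extended coindex} is
$\nb(B)=\np(B)+\dim\Ker B$. We write $B\sim B'$ when two forms on the same
space have the same $\np$ and the same $\nm$. Both numbers are lower
semicontinuous, so they are constant along any continuous path of forms of
constant rank.

\begin{lem}\label{lem:positive}
Let $P$ and $U$ be commuting $g$-symmetric endomorphisms. If $U$ has no
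eigenvalue in $\left]-\infty,0\right]$, then $\fm{PU}\sim\fm P$. In
particular, if $N$ is $g$-symmetric and nilpotent, then
\begin{equation}\label{eq:nilp}
\fm{N+\delta}\sim\delta g\qquad\text{for every real }\delta\ne0.
\end{equation}
\end{lem}

\begin{proof}
For $r\in[0,1]$ the operator $U_r=(1-r)+rU$ is invertible, $g$-symmetric,
and commutes with $P$. Hence $\fm{PU_r}$ is a path of symmetric forms of
constant rank. For \eqref{eq:nilp}, take $P=\delta$ and $U=1+N/\delta$.
\end{proof}

For a real eigenvalue $\lambda$ of $A$, put
\[E_\lambda=\Ker(A-\lambda)^n,\qquad g_\lambda=g|_{E_\lambda},\qquad
N_\lambda=(A-\lambda)|_{E_\lambda}.\]

\begin{lem}\label{lem:split}
Each $g_\lambda$ is nondegenerate, and there is a $g$-orthogonal
decomposition into $A$-invariant subspaces
\[\R^n=W\oplus\bigoplus_{\lambda<0}E_\lambda\]
such that $A|_W$ has no negative eigenvalue.
\end{lem}

\begin{proof}
The $g$-orthogonal space of $E_\lambda$ is $\Img(A-\lambda)^n$. By Fitting's
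lemma, this is an $A$-invariant complement of $E_\lambda$ on which
$A-\lambda$ is invertible, and it contains the other generalized
eigenspaces. Split off the negative eigenvalues one at a time.
\end{proof}

\subsection{The Jordan signature}

The contribution of the final instant will be expressed by the following
integer, in which $\fm{N_\lambda}$ is a form on $E_\lambda$.

\begin{defin}\label{def:tau}
The \emph{Jordan signature} of a real eigenvalue $\lambda$ is
\[\tau(g,A,\lambda)=\nm\fm{N_\lambda}+\dim\Ker N_\lambda-\nm(g_\lambda).\]
\end{defin}

\begin{rem}
This is the number $\tau$ of \cite[Definition~2.7]{JP}. There $E_\lambda$ is
presented as an orthogonal sum of blocks, each having a basis
$v_1,\dots,v_p$ with $N_\lambda v_1=0$, $N_\lambda v_i=v_{i-1}$ for $i>1$,
and $g(v_i,v_j)=\epsilon\,\delta_{i+j,p+1}$, where $\epsilon=\pm1$. The
number $\tau$ is the sum over the blocks of
$\nm(b)+1-\nm(g|_{\text{block}})$, where
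$b(v_i,v_j)=\epsilon\,\delta_{i+j,p+2}$. Now $b$ is the restriction of
$\fm{N_\lambda}$ to the block, and there are $\dim\Ker N_\lambda$ blocks, so
the two definitions agree. We will make no use of such bases.
\end{rem}

\begin{lem}\label{lem:bounds}
If $m=\dim\Ker(A-\lambda)$, then $|\sigma(g_\lambda)|\le m$ and
$0\le\tau(g,A,\lambda)\le m$.
\end{lem}

\begin{proof}
Put $\varrho=\nm\fm{N_\lambda}$. For small $\delta$, semicontinuity gives
$\varrho\le\nm\fm{N_\lambda+\delta}\le\varrho+m$. Taking both signs of
$\delta$ in \eqref{eq:nilp}, we see that $\nm(g_\lambda)$ and
$\np(g_\lambda)$ both lie in $[\varrho,\varrho+m]$.
\end{proof}

\section{Conjugate instants and negative eigenvalues}\label{sec:conj}

An instant $t>0$ is \emph{conjugate} for the system
\begin{equation}\label{eq:sys}
v''=Av
\end{equation}
if some nonzero solution vanishes at $0$ and at $t$. Its \emph{multiplicity}
is the dimension of the space of solutions that vanish at both instants. The
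symmetry of $A$ is not needed in this section. For integers $k\ge1$, put
\[Q_k(t)=t^2A+k^2\pi^2.\]

\begin{lem}\label{lem:sine}
The solutions of \eqref{eq:sys} that vanish at $0$ and at $t>0$ are exactly
the finite sums
\[v(s)=\sum_{k\ge1}\sin(k\pi s/t)\,u_k,\qquad u_k\in\Ker Q_k(t).\]
\end{lem}

\begin{proof}
Such sums are clearly solutions. Conversely, let $v$ be a solution with
$v(0)=v(t)=0$, and let $u_k=\frac2t\int_0^t v(s)\sin(k\pi s/t)\,ds$.
Two integrations by parts give $Au_k=-k^2\pi^2t^{-2}u_k$. Hence
$u_k\in\Ker Q_k(t)$, and only finitely many $u_k$ are nonzero. Since the
sines form a complete system on $[0,t]$, $v$ is the stated sum.
\end{proof}

Let $\mathcal N_t$ be the set of eigenvalues of $A$ of the form
$-k^2\pi^2/t^2$ with $k\ge1$. The lemma yields at once:

\begin{cor}\label{cor:conj}
An instant $t>0$ is conjugate if and only if $\mathcal N_t\ne\emptyset$, and
its multiplicity is $\sum_{\lambda\in\mathcal N_t}\dim\Ker(A-\lambda)$. The
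number of conjugate instants in $\left]0,T\right]$, counted with
multiplicity, is finite and equal to
$\sum_{\lambda<0}\big\lfloor T\sqrt{|\lambda|}/\pi\big\rfloor
\dim\Ker(A-\lambda)$.\qed
\end{cor}

\section{Computation of the Maslov index}\label{sec:maslov}

If $f$ is an entire function with real Taylor coefficients, then $f(t^2A)$
is $g$-symmetric, and all such operators commute. If $\lambda$ is the only
complex eigenvalue of $A$, then $f(t^2\lambda)$ is the only eigenvalue of
$f(t^2A)$. We apply this to the entire functions determined by
\[S(-x^2)=\frac{\sin x}{x},\qquad C(-x^2)=\cos x,\]
and write $S_t=tS(t^2A)$ and $C_t=C(t^2A)$. Then $S_t'=C_t$ and
$C_t'=AS_t$, and the solutions of \eqref{eq:sys} are
$v(t)=C_tv(0)+S_tv'(0)$.

The space $\R^n\oplus{\R^n}^*$ carries the symplectic form
$\omega\big((v,\alpha),(w,\beta)\big)=\beta(v)-\alpha(w)$ and the
Lagrangians $L_0=\{0\}\oplus{\R^n}^*$ and $L_1=\R^n\oplus\{0\}$. The pairs
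$(v(t),gv'(t))$ given by the solutions with $v(0)=0$ form the Lagrangian
\[\ell(t)=\{(S_tu,\,gC_tu):u\in\R^n\}.\]
It meets $L_0$ nontrivially at $t=0$ and at the conjugate instants, and at
no other $t\ge0$.

We use the Maslov index of \cite[Section~3]{GPP}, as in \cite{JP}; it
differs from that of \cite{RS} only in the weight given to the endpoints.
Let $K,K'$ be complementary Lagrangians. A Lagrangian $L$ transversal to
$K'$ is the graph of a linear map $G:K\to K'$, and
$\varphi(L)=\omega(G\cdot,\cdot)$ is a symmetric form on $K$ with kernel
$L\cap K$. The \emph{Maslov index} $\mu_K$ is the integer valued function on
continuous paths of Lagrangians that is additive under concatenation and
satisfies
\begin{equation}\label{eq:chart}
\mu_K(L)=\nb\big(\varphi(L(b))\big)-\nb\big(\varphi(L(a))\big)
\end{equation}
whenever the path $L(t)$, $a\le t\le b$, stays transversal to some such
$K'$. Every path can be cut into pieces of this kind. It follows that the
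index is invariant under symplectic isomorphisms, is additive under direct
sums, and vanishes when $\dim(L(t)\cap K)$ is constant.

\begin{defin}
For $T>0$, the \emph{Maslov index of the system} \eqref{eq:sys} is
$\mu(g,A,T)=\mu_{L_0}(\ell|_{[0,T]})$. The \emph{contribution} $\mu_t$ of an
instant $t\in[0,T]$ is the index of the restriction of $\ell$ to
$[t-\varepsilon,t+\varepsilon]\cap[0,T]$, for small $\varepsilon>0$.
\end{defin}

\begin{lem}\label{lem:chart}
If $C_t$ is invertible for all $t\in[a,b]$, then
\[\mu_{L_0}(\ell|_{[a,b]})=\nb\fm{S_bC_b}-\nb\fm{S_aC_a}.\]
\end{lem}

\begin{proof}
The space $\ell(t)$ is the graph of the map $L_0\to L_1$ sending
$(0,gC_tu)$ to $(S_tu,0)$. Since
$\omega\big((S_tu,0),(0,gC_tw)\big)=g(S_tC_tu,w)$, the form
$\varphi(\ell(t))$ is congruent to $\fm{S_tC_t}$. Apply \eqref{eq:chart}.
\end{proof}

The next statement is the heart of the proof.

\begin{prop}\label{prop:key}
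Suppose that $A=\lambda+N$ with $\lambda<0$ and $N$ nilpotent, and let
$t_0=k\pi/\sqrt{|\lambda|}$ with $k\ge1$. For $t$ near $t_0$, the operator
$C_t$ is invertible and
\begin{equation}\label{eq:key}
\fm{S_tC_t}\sim-\fm{Q_k(t)}.
\end{equation}
Moreover, for every $t>0$,
\begin{equation}\label{eq:three}
\fm{Q_k(t)}\sim
\begin{cases}
g&\text{if }t<t_0,\\
\fm N&\text{if }t=t_0,\\
-g&\text{if }t>t_0.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
The only eigenvalue of $C_t$ is $\cos(t\sqrt{|\lambda|})$, which is nonzero
near $t_0$. The function $H=SC$ satisfies $H(-x^2)=\sin(2x)/(2x)$, so
$H(-k^2\pi^2)=0$ and $H'(-k^2\pi^2)=-1/(2k^2\pi^2)$. Thus
\[H(z)=-(z+k^2\pi^2)F(z),\qquad F(-k^2\pi^2)>0,\]
where $F$ is entire with real Taylor coefficients. Substituting $z=t^2A$
gives
\[S_tC_t=-Q_k(t)\cdot tF(t^2A).\]
The only eigenvalue of the last factor is $tF(t^2\lambda)$, which is
positive near $t_0$. Hence \eqref{eq:key} follows from
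Lemma~\ref{lem:positive}. Finally, $Q_k(t)=t^2N+|\lambda|(t_0^2-t^2)$, so
\eqref{eq:three} follows from \eqref{eq:nilp}.
\end{proof}

We can now prove the formula of Javaloyes and Piccione.

\begin{teo}\label{thm:main}
Let $g$ be a nondegenerate symmetric bilinear form on $\R^n$, let $A$ be
$g$-symmetric, and let $T>0$. Then
\[\mu(g,A,T)=-\nm(g)+
\sum_{\substack{t\in\left]0,T\right]\\ t\ \mathrm{conjugate}}}\mu_t,\]
and the contribution of a conjugate instant $t$ is
\[\mu_t=
\begin{cases}
\displaystyle\sum_{\lambda\in\mathcal N_t}\sigma(g_\lambda)
&\text{if }t<T,\\[16pt]
\displaystyle\sum_{\lambda\in\mathcal N_T}\tau(g,A,\lambda)
&\text{if }t=T.
\end{cases}\]
In both cases $|\mu_t|$ is at most the multiplicity of $t$.
\end{teo}

\begin{proof}
Only $t=0$ and the finitely many conjugate instants contribute. For small
$t>0$ the operators $C_t$ and $S_tC_t/t$ are close to the identity, so
$\fm{S_tC_t}\sim g$, while $S_0=0$. Lemma~\ref{lem:chart} gives
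$\mu_0=\np(g)-n=-\nm(g)$.

Let $t_0$ be conjugate. The decomposition of Lemma~\ref{lem:split} splits
$L_0$ and $\ell$ into direct sums, so $\mu_{t_0}$ can be computed on each
summand separately. By Corollary~\ref{cor:conj}, only the summands
$E_\lambda$ with $\lambda\in\mathcal N_{t_0}$ have a conjugate instant near
$t_0$. On such a summand, by Proposition~\ref{prop:key}, the extended
coindex of $\fm{S_tC_t}$ just before $t_0$, at $t_0$ and just after $t_0$
is, respectively,
\[\nm(g_\lambda),\qquad \nm\fm{N_\lambda}+\dim\Ker N_\lambda,\qquad
\np(g_\lambda).\]
By Lemma~\ref{lem:chart}, if $t_0<T$ this summand contributes the third
number minus the first, which is $\sigma(g_\lambda)$. If $t_0=T$ it
contributes the second minus the first, which is $\tau(g,A,\lambda)$. The
bound on $|\mu_t|$ follows from Lemma~\ref{lem:bounds} and
Corollary~\ref{cor:conj}.
\end{proof}

A conjugate instant $t$ is \emph{nondegenerate} if $g$ is nondegenerate on
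the space $J_t$ of the values $v(t)$ of the solutions with $v(0)=0$. This is
the usual form of the condition that $\ell$ has a regular crossing with the
Maslov cycle at $t$ (see \cite{MPT,JP}).

\begin{cor}\label{cor:deg}
A conjugate instant $t$ is nondegenerate if and only if every
$\lambda\in\mathcal N_t$ has equal algebraic and geometric multiplicities.
\end{cor}

\begin{proof}
The form $g$ is nondegenerate on $J_t=\Img S_t$ if and only if it is
nondegenerate on $J_t^\perp=\Ker S_t$. The latter space consists of the
vectors $v'(0)$ with $v(0)=v(t)=0$. By Lemmas~\ref{lem:sine}
and~\ref{lem:split}, it is the orthogonal sum of the spaces
$\Ker N_\lambda$, $\lambda\in\mathcal N_t$. The kernel of the restriction of
$g$ to $\Ker N_\lambda$ is $\Ker N_\lambda\cap\Img N_\lambda$. As
$N_\lambda$ is nilpotent, this intersection is zero if and only if
$N_\lambda=0$.
\end{proof}

\section{Examples and further remarks}\label{sec:final}

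\subsection{A closed formula}

The contributions can be summed in a way that mentions neither eigenvalues
nor eigenspaces, and that holds whether or not $T$ is conjugate.

\begin{cor}\label{cor:closed}
For every $T>0$,
\[\mu(g,A,T)=-\nm(g)+\sum_{k\ge1}\big(\np(g)-\np\fm{T^2A+k^2\pi^2}\big).\]
The terms with $k^2\pi^2>T^2\|A\|$ vanish, for any operator norm.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:positive}, the $k$-th term vanishes when $Q_k(T)$ has no
eigenvalue in $\left]-\infty,0\right]$. This proves the last assertion. Both
sides of the formula are additive under the decomposition of
Lemma~\ref{lem:split}, and on $W$ both equal $-\nm(g|_W)$. On $E_\lambda$,
by \eqref{eq:three}, the $k$-th term is $0$, $\tau(g,A,\lambda)$ or
$\sigma(g_\lambda)$ according as $T$ is less than, equal to or greater than
$k\pi/\sqrt{|\lambda|}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
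Let $g=\epsilon\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
with $\epsilon=\pm1$, and let
$A=\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$. The
conjugate instants are the numbers $k\pi$, and they are all degenerate. Here
$\fm{A+1}=\operatorname{diag}(0,\epsilon)$. Thus $\mu(g,A,T)=-1$, except
when $\epsilon=-1$ and $T$ is a multiple of $\pi$, in which case the index
is $0$.
\end{example}

\begin{example}
Along the geodesic $\exp(tX)$ of a Lie group with a bi-invariant metric $g$,
one has $A=\frac14\mathrm{ad}_X^2$. The forms in Corollary~\ref{cor:closed}
are then
$(Y,Z)\mapsto k^2\pi^2g(Y,Z)-\frac{T^2}4g\big([X,Y],[X,Z]\big)$.
\end{example}

\subsection{The Conley--Zehnder index}

Let $\Phi(t)$ be the flow $(v(0),gv'(0))\mapsto(v(t),gv'(t))$ of
\eqref{eq:sys}, and let $\Delta$ be the diagonal of
$(\R^n\oplus{\R^n}^*)^2$. With the conventions of \cite{JP}, the
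\emph{Conley--Zehnder index} $\mathrm i_{\mathrm{CZ}}(g,A,T)$ is the index
$\mu_\Delta$ of the path $\Gr\Phi(t)$, $0\le t\le T$, for the symplectic
form $\omega\oplus(-\omega)$. It reduces to Proposition~\ref{prop:key} once
the solutions are split into odd and even parts, a device familiar from the
study of brake orbits (see \cite{LZZ}).

\begin{prop}\label{prop:CZ}
For every $T>0$,
\[\mathrm i_{\mathrm{CZ}}(g,A,T)=-\np(g)-\nm\fm A
+2\sum_{k\ge1}\big(\nm(g)-\nm\fm{Q_k(T/2)}\big).\]
\end{prop}

\begin{proof}
The isomorphism
\[\big((x,\alpha),(y,\beta)\big)\longmapsto
\tfrac1{\sqrt2}\big((y-x,\alpha+\beta),(x+y,\beta-\alpha)\big)\]
carries $\omega\oplus(-\omega)$ to $(-\omega)\oplus(-\omega)$ and $\Delta$
to $L_0\oplus L_1$. The graph of $\Phi(2t)$ consists of the Cauchy data at
$s=-t$ and $s=t$ of the solutions $S_su+C_sw$. It is therefore carried to
$\ell(t)\oplus\ell_1(t)$, where
$\ell_1(t)=\{(C_tw,gAS_tw):w\in\R^n\}$. Hence $\mathrm i_{\mathrm{CZ}}$ is
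the sum of $\mu_{L_0}(\ell)$ and $\mu_{L_1}(\ell_1)$, both computed on
$[0,T/2]$ with respect to $-\omega$. Where $C_t$ is invertible, the
calculation of Lemma~\ref{lem:chart} represents the two paths by the forms
\[-\fm{S_tC_t}\qquad\text{and}\qquad\fm{AS_tC_t}.\]
These vanish at $t=0$. For small $t>0$ they have the inertia of $-g$ and of
$\fm A$, by Lemma~\ref{lem:positive}. So $t=0$ contributes
$-\np(g)-\nm\fm A$.

For $t>0$ we use Lemma~\ref{lem:split}. On $W$ the operator $S_t$ is
invertible, so $\ell(t)\cap L_0$ and $\ell_1(t)\cap L_1$ have constant
dimension and nothing is contributed. The terms of the sum also vanish on
$W$, by Lemma~\ref{lem:positive}. On $E_\lambda$ the intersections are
nonzero only at the instants $t_0=k\pi/\sqrt{|\lambda|}$. Near $t_0$ both
forms have the inertia of $\fm{Q_k(t)}$, by \eqref{eq:key} and
Lemma~\ref{lem:positive} with $U=-A$. By \eqref{eq:three}, the contribution
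of $t_0$ to each path on $[0,T/2]$ is then
$\nb\fm{Q_k(T/2)}-\nb(g_\lambda)=\nm(g_\lambda)-\nm\fm{Q_k(T/2)}$, the forms
being restricted to $E_\lambda$.
\end{proof}

\begin{rem}
The contributions of the positive instants agree with those in
\cite[Proposition~5.6]{JP}. The contribution of $t=0$ stated there needs a
correction when $A$ has positive eigenvalues. For $n=1$ and $g=A=1$, the two
forms above have opposite signs and the contribution is $-1$, whereas that
formula gives $-2$. This does not affect the results of \cite{JP} on the
Maslov index.
\end{rem}

\end{document}
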